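\documentclass[aps,prd,eqsecnum,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\nq}{\mathfrak{q}}
\newcommand{\nw}{\mathfrak{w}}
\newcommand{\del}{\partial}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Pole-skipping at all Matsubara levels with finite-coupling corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-derivative corrections do not move the pole-skipping frequencies
$\omega_n=-(2\pi T)ni$, but the corrected wave numbers $q_n$ have been computed
only for the first few $n$. We study them for all $n$, exactly in the couplings,
for the tensor and shear modes of Lovelock gravity and for Maxwell and scalar
fields. We derive sum rules for $q_n^2$ and a large-$n$ law which equates their
distribution with a transform of the local propagation speed in the bulk. For
Schwarzschild-AdS black branes in four or more dimensions, we prove that all
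$q_n^2$ are real and distinct, that the diffusive modes have exactly one positive
$q_n^2$ at each level, and that $q_n^2/\omega_n^2$ tends to a beta distribution.
Reality survives to every order in the couplings but not at finite coupling: an
arbitrarily small Gauss-Bonnet or Weyl coupling makes a finite fraction of the
high-level points complex in certain modes. The radius of convergence of the
coupling expansion therefore tends to zero with $n$. We also determine, at every
level, how many special points disappear at a critical coupling and how they do so.
\end{abstract}

\maketitle

\section{Introduction}

Holography \cite{Maldacena} reduces thermal Green's functions at strong coupling
to a wave problem on a black hole. At certain complex frequencies and wave numbers
$(\omega,q)$, the incoming wave is not unique, and the Green's function takes the
form $0/0$. These ``special points'' or ``pole-skipping points'' first appeared in
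holographic chaos \cite{GSS,BDGL}. They were then found in many correlators at
$\omega_n=-(2\pi T)ni$, $n=1,2,\ldots$ \cite{GKST,BDV,NO1}. We call $n$ the level.

The present status is as follows.
\begin{itemize}
\item
The frequencies are well understood. Natsuume and Okamura \cite{NO} and Wu
\cite{Wu} found that they survive higher-derivative corrections. Wang and Wang
\cite{WW} derived them from general covariance, and Choun \cite{Choun} gave a
general treatment of the link between the horizon condition and the boundary
$0/0$.\footnote{Coupled systems can also skip poles at other frequencies
\cite{N26}. We consider only points which originate at the horizon.}
\item
Much less is known about the wave numbers. The corrected values were obtained for
$n\le2$ in Ref.~\cite{NO} and for $n\le3$ in Ref.~\cite{Wu}. Results for all $n$
exist for the BTZ and hyperbolic black holes \cite{BDV,Ahn}, for the algebraically
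special points in four dimensions \cite{GV}, and near extremality with $nT\to0$
\cite{LYG}. Lu, Ran, and Wu \cite{LRW} found geometry-independent relations among
different levels.
\item
Ref.~\cite{NO} found that some special points disappear at a particular
Gauss-Bonnet coupling, and it counted the survivors up to $n=7$. It also related
the two Maxwell modes by duality, to first order in the coupling.
\end{itemize}

In this paper, we extend the finite-coupling analysis of the wave numbers to all
levels. To our knowledge, the following results are new.
\begin{itemize}
\item
At any coupling, the special points $q_{n,j}^2$ $(j=1,\ldots,n)$ obey explicit sum
rules (Sec.~\ref{sec:sum}). If $c(r)$ is the local speed of the mode along the
boundary directions and $r_*$ is the tortoise coordinate, then near the horizon
\begin{align}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n
\left(1-c^2\,\frac{q_{n,j}^2}{\omega_n^2}\right)^{-3/2}
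=4\pi T\,\frac{dr_*}{d\ln c^2}~.
\label{eq:law}
\end{align}
\item
For the Schwarzschild-AdS$_{p+2}$ (SAdS$_{p+2}$) black brane with $p\ge2$, all
$q_{n,j}^2$ are real and distinct. The shear mode, and the Maxwell scalar mode for
$p\ge3$, have exactly one positive $q_{n,j}^2$ at each level. (The existence of at
least one was anticipated in Ref.~\cite{Wu}.) The ratios $q_{n,j}^2/\omega_n^2$
have a beta distribution at large $n$ (Sec.~\ref{sec:einstein}).
\item
In the two models of Ref.~\cite{NO}, an arbitrarily small coupling makes a finite
fraction of the $q_{n,j}^2$ complex at large $n$ (Secs.~\ref{sec:GBcomplex} and
\ref{sec:EMcomplex}). This effect is invisible at every order of perturbation
theory (Sec.~\ref{sec:expansion}).
\item
The disappearance of special points is described at all levels
(Sec.~\ref{sec:disappearance}). The duality gives a relation valid for all $n$ and
at finite coupling (Sec.~\ref{sec:dual}).
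\end{itemize}
We do not treat the sound mode, whose potential is not linear in $q^2$, or field
equations of higher than second order.

\section{Pole-skipping}

\subsection{Master equations}\label{sec:master}

Consider a black brane with its horizon at $r=1$,
\begin{align}
ds_{p+2}^2=-N^2F(r)\,dt^2+\frac{dr^2}{F(r)}+r^2d\vec x_p^{\,2}~,
\qquad dr_*=\frac{dr}{NF}~,
\end{align}
where $N$ is a constant and $4\pi T=NF'(1)>0$. We write $d:=p+1$,
$\nw:=\omega/(2\pi T)$, and $\nq:=q/(2\pi T)$. We study perturbations
$\phi(r)e^{-i\omega t+iqx}$ which obey
\begin{align}
\frac1G\,\del_*(G\,\del_*\phi)+(\omega^2-q^2c^2-V)\,\phi=0~.
\label{eq:master}
\end{align}
The functions $F,G,c^2,V$ are real and analytic at $r=1$, and they do not depend
on $\omega$ or $q$. We assume $G(1)\ne0$ and $c^2(1)=V(1)=0$. The following
systems take this form.
\begin{itemize}
\item
\emph{Lovelock gravity.} Here $F=r^2\psi$, where $\Upsilon(\psi)=r^{-d}$ and
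$\Upsilon=1-\psi+\lambda\psi^2+\cdots$ is the polynomial of couplings. With
$\calT(r):=-r^{p-1}\Upsilon'(\psi)$ and $\calT'(1)\ne0$, the master equations of
Ref.~\cite{TS} have $V=0$ and
\begin{align}
\text{tensor: } G=r^2\calT'~,\quad c^2=\frac{N^2F\,\calT''}{(p-2)\,r\calT'}~;
\qquad
\text{shear: } G=\frac1{r^2\calT'}~,\quad c^2=\frac{N^2F\,\calT'}{(p-1)\,r\calT}~.
\label{eq:lovelock}
\end{align}
\item
\emph{The Maxwell field on SAdS$_4$ with the Weyl coupling}
$\gamma\,C^{ABCD}F_{AB}F_{CD}$ \cite{MSS}. With $u:=r^{-3}$, one has $V=0$ and
\begin{align}
\text{vector: } G=1+4\gamma u~,\quad c^2=(1-u)\frac{1-8\gamma u}{1+4\gamma u}~;
\qquad
\text{scalar: } G=\frac1{1+4\gamma u}~,\quad c^2=(1-u)\frac{1+4\gamma u}{1-8\gamma u}~.
\label{eq:weyl}
\end{align}
\item
\emph{Two-derivative fields on SAdS$_{p+2}$} (see, e.g., Ref.~\cite{KI}). Here
$N=1$, $F=r^2f$, and
\begin{align}
c^2=f:=1-r^{-d}~,\qquad G=r^a~,\qquad V=m^2F~.
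\label{eq:sads}
\end{align}
A scalar field of mass $m$ has $a=p$. The other modes have $m=0$, with $a=p$
(tensor), $a=-p$ (shear), $a=p-2$ (Maxwell vector), and $a=2-p$ (Maxwell scalar).
\end{itemize}

\subsection{Power series expansion}\label{sec:series}

The variable $z\propto e^{4\pi Tr_*}$ is an analytic coordinate with a simple zero
at the horizon. We take $z>0$ outside. With $\theta:=z\del_z$ and
$\varphi:=\sqrt G\,\phi$, Eq.~\eqref{eq:master} becomes
\begin{align}
4\theta^2\varphi+(\nw^2-W)\varphi=0~,\qquad W:=\nq^2c^2+U~,\qquad
U:=\frac{4\theta^2\sqrt G}{\sqrt G}+\frac{V}{(2\pi T)^2}~.
\end{align}
Write $c^2=\sum_{k\ge1}c_kz^k$ and $U=\sum_{k\ge1}U_kz^k$, so that
$W_k=\nq^2c_k+U_k$.

The incoming solution $z^{-i\nw/2}\sum_j\varphi_jz^j$ obeys
$4j(j-i\nw)\varphi_j=\sum_{k=1}^jW_k\varphi_{j-k}$. This fixes it uniquely unless
$i\nw=n$ is a positive integer, which is the known universality of the
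frequencies. At $i\nw=n$, set $\varphi_0=1$ and define
\begin{align}
K_j:=4j(n-j)~,\qquad
K_j\varphi_j=-\sum_{k=1}^jW_k\varphi_{j-k}\quad(0<j<n)~,\qquad
P_n(\nq^2):=\sum_{k=1}^nW_k\varphi_{n-k}~.
\label{eq:rec}
\end{align}
The two local solutions are
\begin{align}
\varphi_+=z^{n/2}(1+\cdots)~,\qquad
\varphi_-=z^{-n/2}(1+\cdots)+\frac{P_n}{4n}\,\varphi_+\ln z~.
\label{eq:local}
\end{align}
The special points $\nq_{n,j}^2$ are the zeros of $P_n$, where the logarithm is
absent \cite{BDV,Choun}. Iterating the recursion gives
\begin{align}
-P_n=\sum_{0=j_0<j_1<\cdots<j_l=n}
\frac{\prod_{i=1}^l(-W_{j_i-j_{i-1}})}{\prod_{i=1}^{l-1}K_{j_i}}~.
\label{eq:paths}
\end{align}

Except in Sec.~\ref{sec:disappearance}, we assume $c_1\ne0$. Expand
\begin{align}
\frac1{c^2}=\sum_{l\ge-1}b_lz^l~,\qquad \frac U{c^2}=\sum_{l\ge0}e_lz^l~,
\end{align}
and set all other $b_l,e_l$ to zero. Equation~\eqref{eq:rec} together with $P_n=0$
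says that $\chi=\sum_{j<n}\varphi_jz^j$ satisfies
$[4\theta(n-\theta)+W]\chi=O(z^{n+1})$. The $n\times n$ matrix of this linear
system has determinant $(-1)^{n-1}K_1\cdots K_{n-1}P_n$. Dividing the system by
$c^2$ multiplies it by a triangular matrix of determinant $c_1^{-n}$. Hence
\begin{align}
P_n=\frac{(-1)^{n-1}c_1^n}{K_1\cdots K_{n-1}}\,\det(\nq^2+H_n)~,\qquad
(H_n)_{ij}=b_{i-j}K_j+e_{i-j}\quad(0\le i,j<n)~.
\label{eq:H}
\end{align}
So the $-\nq_{n,j}^2$ are the eigenvalues of $H_n$. This matrix is built from two
Toeplitz matrices and the universal diagonal matrix $K_j$, and that structure
makes large $n$ tractable.

\subsection{Sum rules and the large-$n$ limit}\label{sec:sum}

Let $S_k(n):=\sum_j(-\nq_{n,j}^2)^k=\mathrm{tr}\,H_n^k$. Since $b_0=-c_2/c_1^2$
and $e_0=U_1/c_1$, the first sum rule is
\begin{align}
S_1(n)=-\frac{2c_2}{3c_1^2}\,(n^3-n)+\frac{U_1}{c_1}\,n~.
\label{eq:S1}
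\end{align}
To state the general result, use $y:=c^2$ as a coordinate near the horizon and
define
\begin{align}
\rho(y):=\frac{d\ln z}{d\ln y}=4\pi T\frac{dr_*}{d\ln c^2}=\sum_{k\ge0}\rho_ky^k~.
\end{align}
We show that \emph{$S_k(n)$ is an odd polynomial in $n$, with}
\begin{align}
S_k(n)=m_k\,n^{2k+1}+O(n^{2k-1})~,\qquad m_k:=\frac{k!}{(3/2)_k}\,\rho_k~,
\label{eq:moments}
\end{align}
where $(x)_k:=x(x+1)\cdots(x+k-1)$.

The trace is a sum over closed $k$-step walks on $\{0,\ldots,n-1\}$, and the step
$j\to j+l$ has weight $b_lK_j+e_l$. A walk can descend only one unit at a time.
The steps $0\to-1$ and $n\to n-1$ have zero weight because $K_0=K_n=0$. Therefore
nothing changes if a closed walk starting in $\{0,\ldots,n-1\}$ is allowed to
visit all integers.

The possible step sequences, $l_i\ge-1$ with $l_1+\cdots+l_k=0$, then form a
finite set independent of $j$ and $n$. Since $K_j=n^2-4(j-n/2)^2$, the walks
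starting at $j$ contribute a polynomial $g(j-n/2,n^2)$ of total degree at most
$2k$ in $(j,n)$. Choose a polynomial $\hat g$ with
$\hat g(x+1,n^2)-\hat g(x,n^2)=g(x,n^2)$. Then
$S_k=\hat g(n/2,n^2)-\hat g(-n/2,n^2)$, which is odd in $n$.

The part of $g$ of degree $2k$ is $[4j(n-j)]^k$ times
\begin{align}
\sum_{l_1+\cdots+l_k=0}b_{l_1}\cdots b_{l_k}
=\oint\frac{dz}{2\pi i\,z}\,y^{-k}=\oint\frac{dy}{2\pi i}\,\frac{\rho(y)}{y^{k+1}}=\rho_k~.
\end{align}
Summing over $j$ and using $\int_0^1[4x(1-x)]^kdx=k!/(3/2)_k$ gives
Eq.~\eqref{eq:moments}.

Now define
\begin{align}
\tau_{n,j}:=\frac{q_{n,j}^2}{\omega_n^2}=-\frac{\nq_{n,j}^2}{n^2}~.
\end{align}
Rescale $z$ so that $\sum|b_l|$ and $\sum|e_l|$ converge. Because
$0\le K_j\le n^2$, the column sums of $H_n$ give
$|\tau_{n,j}|\le\sum|b_l|+\sum|e_l|$ for all $n$ and $j$. Also,
$n^{-1}\sum_j\tau_{n,j}^k\to m_k$ by Eq.~\eqref{eq:moments}. For small $|y|$, one
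can therefore take the limit term by term in
$(1-y\tau)^{-3/2}=\sum_k(3/2)_k(y\tau)^k/k!$. The result is $\rho(y)$, which
proves Eq.~\eqref{eq:law}.

The limit does not depend on $G$ or $V$. Conversely, the high-level special points
determine $c^2$ as a function of $r_*$, up to a shift of $r_*$.

Polynomiality fixes $S_k(n)$ from the levels $1,\ldots,k+1$. This gives $n-2$
geometry-independent relations at level $n$, and relations of this kind were first
obtained in Ref.~\cite{LRW}. The use of traces for slowly varying Toeplitz
matrices goes back to Ref.~\cite{KMS}. Root asymptotics for related Heun
polynomials were studied in Ref.~\cite{ST}.

\subsection{A product rule}\label{sec:product}

Consider two modes on the same background with $V=0$ and reciprocal weights $G$
and $1/G$. Their speeds $c$ and $\tilde c$ may differ. Normalize $G=1$ at the
horizon. At $q=0$, the Darboux map $\phi\mapsto G\theta\phi$ sends solutions of
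the first equation to solutions of the second. It multiplies the leading
coefficients of $\varphi_\pm$ by $\pm n/2$, so it reverses the sign of the
logarithm in Eq.~\eqref{eq:local}. Thus $\tilde P_n(0)=-P_n(0)$, and
Eq.~\eqref{eq:H} gives
\begin{align}
\tilde c_1^{\,n}\prod_{j=1}^n\tilde\nq_{n,j}^2=-\,c_1^n\prod_{j=1}^n\nq_{n,j}^2~.
\label{eq:product}
\end{align}
A different Darboux map was applied to pole-skipping in Ref.~\cite{GV}.

\section{Strong coupling limit}\label{sec:einstein}

Before turning on the corrections, we need the special points of the uncorrected
theory at all levels. In this section, we consider Eq.~\eqref{eq:sads} with
$p\ge2$, real $a\le p$, and $m^2\ge-(a+1)^2/4$. For a scalar field, the last
condition is the Breitenlohner-Freedman bound.

\subsection{Reality of special points}\label{sec:real}

We show that \emph{the $n$ zeros of $P_n$ are real and simple for every $n$.} The
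matrix $H_n$ is not symmetric, so we work with the differential equation. The idea
is to pass from the singularity to the boundary along a complex ray on which $f$
is real. The last step is the Hermite-Biehler argument \cite{Levin}. Similar uses
of complex rays are familiar from PT-symmetric spectral problems \cite{DDT,Shin}.

With $\Omega:=2\pi Tn$, the field equation at $\omega=\omega_n$ is
\begin{align}
(r^{a+2}f\phi')'=r^{a-2}\left(\frac{\Omega^2}f+q^2\right)\phi+m^2r^a\phi~.
\label{eq:radial}
\end{align}
Both $r=0$ and $r=\infty$ are regular singular points. Since $d\ge3$, their
exponents do not depend on $q$. Take the Frobenius solutions
\begin{align}
\phi_0=r^{p-a}\,[1+O(r)]~,\qquad \phi_\infty=r^{-\Delta}\,[1+O(1/r)]~,
\end{align}
where $\Delta\ge(a+1)/2$ solves $\Delta(\Delta-a-1)=m^2$.

The sectors $0\le\pm\arg r\le\pi/d$ contain no singular point other than
$0,1,\infty$. Continue both solutions within either sector, and define
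\begin{align}
D_\pm(q^2):=r^{a+2}f\,(\phi_0\phi_\infty'-\phi_0'\phi_\infty)~.
\end{align}
These Wronskians do not depend on $r$. They are entire functions of $q^2$ of order
at most $1/2$ (Appendix~\ref{sec:growth}), and
$D_-(q^2)=\overline{D_+(\overline{q^2})}$.

\emph{Step 1: the zeros of $D_+$ have $\im q^2<0$.}
At a zero, a single solution $\phi$ is proportional to both $\phi_0$ and
$\phi_\infty$. On the ray $r=e^{i\pi/d}\xi$, one has $f=1+\xi^{-d}>0$ and
\begin{align}
\del_\xi(\xi^{a+2}f\dot\phi)-m^2\xi^a\phi
=e^{-2\pi i/d}\,\xi^{a-2}\left(\frac{\Omega^2}f+q^2\right)\phi~,
\end{align}
where $\dot\phi=\del_\xi\phi$. Multiply by $\bar\phi$, integrate over $\xi>0$, and
complete the square using $m^2=\Delta(\Delta-a-1)$. This gives
\begin{align}
\int\xi^{a-2}\left(\frac{\Omega^2}f+q^2\right)|\phi|^2d\xi=-e^{2\pi i/d}E~,\qquad
E:=\int\left[\xi^{a+2-d}|\dot\phi|^2
+\xi^{a+2}\Big|\dot\phi+\frac{\Delta\phi}\xi\Big|^2\right]d\xi~.
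\end{align}
The boundary term is
$\bar\phi\,[\xi^{a+2}(\dot\phi+\Delta\phi/\xi)+\xi^{a+2-d}\dot\phi]$. It is
$O(1/\xi)$ at infinity. At zero, it is $O(\xi^{p-a})$ for $a<p$ and $O(\xi)$ for
$a=p$. So it drops out, and the same expansions show that all the integrals
converge.

If $E=0$, then $\phi$ is constant and $\Delta=m=0$, which is incompatible with
Eq.~\eqref{eq:radial}. So $E>0$, and
\begin{align}
\im q^2\int\xi^{a-2}|\phi|^2d\xi=-E\sin\frac{2\pi}d<0~.
\end{align}

\emph{Step 2: relation to $P_n$.}
Near the horizon, expand $\phi_0$ and $\phi_\infty$ in the basis
$\varphi_\pm/\sqrt G$. Let $A_0$ and $A_\infty$ be their coefficients along
$\varphi_-/\sqrt G$, which are entire in $q^2$. The two continuations of $\phi_0$
to $r>1$ differ by one turn around $r=1$. By Eq.~\eqref{eq:local}, this turn acts
as $\varphi_+\to(-1)^n\varphi_+$ and
$\varphi_-\to(-1)^n[\varphi_-+i\pi P_n\varphi_+/(2n)]$. Hence
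\begin{align}
D_+-(-1)^nD_-=C_n\,P_n\,A_0\,A_\infty~,
\label{eq:factor}
\end{align}
where $C_n\ne0$ does not depend on $q$.

Neither $A_0$ nor $A_\infty$ vanishes at nonreal $q^2$. To see this, suppose that
$A_\infty=0$, so that $\phi_\infty=O(|r-1|^{n/2})$. Multiply
Eq.~\eqref{eq:radial} by $\bar\phi_\infty$, integrate over $r>1$, and take the
imaginary part. The boundary terms vanish, and one gets
$\im q^2\int r^{a-2}|\phi_\infty|^2dr=0$. The same argument on $0<r<1$ applies to
$A_0$.

\emph{Step 3: conclusion.}
By Hadamard's theorem, $D_+=D_+(0)\prod_k(1-q^2/\mu_k)$, and $\im\mu_k<0$ by
Step~1. The product is not empty. Otherwise, the left-hand side of
Eq.~\eqref{eq:factor} would be a constant. This constant would vanish because
$P_n$ has a zero, and this contradicts Step~2. Consequently,
\begin{align}
\left|\frac{D_+}{D_-}\right|=\prod_k\frac{|q^2-\mu_k|}{|q^2-\bar\mu_k|}
\end{align}
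is greater than 1 for $\im q^2>0$ and less than 1 for $\im q^2<0$. At a special
point, $D_+=(-1)^nD_-$, so $q^2$ is real. On the real axis,
\begin{align}
\frac{d}{dq^2}\ln\frac{D_+}{D_-}=2i\sum_k\frac{\im\mu_k}{|q^2-\mu_k|^2}\ne0~.
\end{align}
Thus the left-hand side of Eq.~\eqref{eq:factor} has only simple real zeros, and
so does its factor $P_n$. This completes the proof.

In particular, $\del_\nq P_n\ne0$ at every special point with $q\ne0$. None of
these points is ``anomalous'' in the sense of Ref.~\cite{BDV}, at any level.

\subsection{Real and imaginary wave numbers}

For $m=0$, we can also determine the signs:
\begin{itemize}
\item For $0<a\le p$, all $q_{n,j}^2$ are negative.
\item For $a=0$, one $q_{n,j}^2$ vanishes and the others are negative.
\item For $-p\le a<0$, exactly one $q_{n,j}^2$ is positive and the others are
negative.
\end{itemize}

To prove this, expand in $\zeta:=-z$, which is positive inside the horizon. The
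function $\ell:=-\ln r$ obeys
\begin{align}
\theta\ell=h(\ell):=\frac{e^{p\ell}-e^{-\ell}}d=\ell+O(\ell^2)~,
\end{align}
and $h$ has nonnegative Taylor coefficients. For $\ell=\sum_k\ell_k\zeta^k$, one
has $\ell_1>0$, and $(k-1)\ell_k$ is the coefficient of $\zeta^k$ in
$h(\ell)-\ell$. By induction, all $\ell_k\ge0$. Moreover,
\begin{align}
-c^2=e^{d\ell}-1~,\qquad
-U=\frac{a}{d}\,h(\ell)\left[(2p-a)e^{p\ell}+(2+a)e^{-\ell}\right]~.
\end{align}
For $0\le a\le p$, the bracket has nonnegative Taylor coefficients, because
$(2p-a)p\ge p^2\ge2+a$.

Hence $-W$ has nonnegative coefficients in $\zeta$ when $\nq^2\ge0$. Its first
coefficient is positive unless $a=\nq=0$. In Eq.~\eqref{eq:paths}, written for
$\zeta$, all terms are then nonnegative, and the term with $n$ unit steps is
positive. So $P_n\ne0$. For $a=\nq=0$, one has $W=0$ and $P_n=0$. Together with
Sec.~\ref{sec:real}, this proves the first two statements.

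For $-p\le a<0$, apply Eq.~\eqref{eq:product} to $G=r^{\pm a}$. It shows that no
zero vanishes and that the number of positive zeros is odd. The zeros are real and
continuous in $a$, so this number is constant on $[-p,0)$. For small $|a|$, at
least $n-1$ zeros are negative. The number is therefore one.

For the $p=2$ shear mode, this unique positive zero must be the algebraically
special point $\nq^2=4\sqrt n/3$ of Ref.~\cite{GV}.

\subsection{Distribution of special points}

For the SAdS black brane, $y=1-r^{-d}$ and $d\ln z=d\cdot dr/(r^2y)$. Thus
\begin{align}
\rho=r^p=(1-y)^{-p/d}~,\qquad m_k=\frac{(p/d)_k}{(3/2)_k}~.
\end{align}
These are the moments of a beta distribution. The $\tau_{n,j}$ lie in a fixed
bounded real interval, so convergence of moments implies weak convergence.
Therefore \emph{the distribution of $q_{n,j}^2/\omega_n^2$ converges to}
\begin{align}
d\sigma(\tau)=\frac{\tau^{-\frac1{p+1}}\,(1-\tau)^{-\frac{p-1}{2(p+1)}}}
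{B\big(\frac p{p+1},\frac{p+3}{2(p+1)}\big)}\,d\tau~,\qquad 0<\tau<1~.
\label{eq:beta}
\end{align}
The law is the same for all modes and masses in Eq.~\eqref{eq:sads}. Its endpoint
$\tau=1$ is the boundary light cone.

As a check, consider the $p=3$ shear mode. The uncorrected polynomials in
Eq.~(3.33) of Ref.~\cite{Wu} give $S_2=9/4,\ 12,\ 315/4$ for $n=1,2,3$. The odd
quintic through these values is $\frac7{20}n^5-\frac12n^3+\frac{12}5n$. Its
leading coefficient equals $m_2=(3/4)_2/(3/2)_2=7/20$.

\subsection{A test of reality at finite coupling}\label{sec:test}

Equation~\eqref{eq:law} can show that reality fails in a corrected theory. Suppose
that the fraction of nonreal $\tau_{n,j}$ tends to zero along some sequence of
levels. The $\tau_{n,j}$ are bounded, so a subsequence converges weakly to a
probability measure $\sigma$ on a bounded real interval, with moments $m_k$. This
has two consequences.
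\begin{enumerate}
\item[(i)]
The function $\rho(y)=\int(1-y\tau)^{-3/2}d\sigma(\tau)$ continues analytically to
both half-planes $\im y>0$ and $\im y<0$.
\item[(ii)]
The function
\begin{align}
\Phi(y):=\int_0^1\frac{y\,\rho(vy)}{2\sqrt{1-v}}\,dv
=\int\frac{y\,d\sigma(\tau)}{1-y\tau}
\label{eq:Phi}
\end{align}
has $\im\Phi>0$ for $\im y>0$. The two integrals agree because both equal
$\sum_km_ky^{k+1}$ for small $y$.
\end{enumerate}
If either property fails, then \emph{the fraction of nonreal $q_{n,j}^2$ is
bounded below by a positive constant for all large $n$.}

\section{Pure gravity}

\subsection{Pole-skipping}

We now take $p=3$ Gauss-Bonnet gravity, $\Upsilon=1-\psi+\lambda\psi^2$, with
$\lambda<1/4$ and $N^2=(1+\sqrt{1-4\lambda})/2$. Boundary causality requires
$-7/36\le\lambda\le9/100$ \cite{Buchel}. As in Ref.~\cite{NO}, the truncated
action is regarded as a model when the coupling is finite.

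Define $\beta:=1-4\lambda$ and $s:=1-2\lambda\psi$, so that
$s^2=\beta+4\lambda r^{-4}$. Then $\calT=r^2s$ and $\calT'=2\beta r/s$, and
Eq.~\eqref{eq:lovelock} becomes
\begin{align}
\text{tensor: } G=\frac{r^3}s~,\quad c^2=N^2\psi\left(3-\frac{2\beta}{s^2}\right);
\qquad
\text{shear: } G=\frac s{r^3}~,\quad c^2=\frac{N^2\beta\,\psi}{s^2}~.
\label{eq:GB}
\end{align}
Also, $d\ln z=r^3s\,d\psi/\psi$, so one can take
$z=\psi+(3/4-2\lambda)\psi^2+\cdots$. The sum rule \eqref{eq:S1} reads
\begin{subequations}\label{eq:GBsum}
\begin{align}
\text{tensor: }\quad -N^2\sum_j\nq_{n,j}^2
&=\frac{1+16\lambda-64\lambda^2}{2(1+8\lambda)^2}\,(n^3-n)
+\frac{3+8\lambda}{2(1+8\lambda)}\,n~,\\
\text{shear: }\quad -N^2\sum_j\nq_{n,j}^2
&=\frac{1-8\lambda}{2(1-4\lambda)}\,(n^3-n)
-\frac{3+8\lambda}{2(1-4\lambda)}\,n~.
\end{align}
\end{subequations}
The two modes have reciprocal weights, so Eq.~\eqref{eq:product} gives
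\begin{align}
(1+8\lambda)^n\prod_j\nq_{n,j}^2\Big|_\text{tensor}
=-(1-4\lambda)^n\prod_j\nq_{n,j}^2\Big|_\text{shear}~.
\end{align}
For $n=1,2$, these formulae agree with the determinants of Ref.~\cite{NO}.

\subsection{Complex special points}\label{sec:GBcomplex}

We show that \emph{for every $\lambda\ne0$ with $-1/8<\lambda<1/4$, a finite
fraction of the tensor-mode $q_{n,j}^2$ is nonreal at large $n$.}

In this range, $0<\beta<3/2$. From Eq.~\eqref{eq:GB}, $y=N^2Y(s)/(2\lambda)$ with
\begin{align}
Y(s)=(1-s)\left(3-\frac{2\beta}{s^2}\right),\qquad
Y'(s)=-\frac{3s^3+2\beta s-4\beta}{s^3}~,\qquad
\rho=\frac{r^3s^2(3s^2-2\beta)}{3s^3+2\beta s-4\beta}~.
\end{align}
The horizon is $s=1$. The equation $Y(s)=Y$ is a cubic. At $Y=0$, its roots are
$1$ and $\pm s_0$, where $s_0=\sqrt{2\beta/3}<1$. The derivative $Y'$ is negative
at $1$ and $-s_0$, and it is positive at $s_0$. No root is real when $\im Y>0$.
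Thus, throughout $\im Y>0$, one root lies in the upper half $s$-plane and two lie
in the lower one. The root which starts at the horizon is one of the latter two.

The polynomial $3s^3+2\beta s-4\beta$ is increasing on the real axis, so it has
two nonreal zeros $s_*$ and $\bar s_*$. The value $Y(s_*)$ is not real, since a
cubic cannot have two double roots. Choose $s_*$ so that $Y_*:=Y(s_*)$ has
$\im Y_*>0$. This is the only critical value in the upper half-plane.

At $Y_*$, the double root $s_*$ can only be formed by the two roots in the lower
half-plane. So the horizon branch tends to $s_*$ as $Y$ moves along the segment
from $0$ to $Y_*$. Because $s_*$ is not real, $r^3s^2(3s^2-2\beta)$ has a finite
nonzero limit, and $\rho$ diverges. This violates property (i) of
Sec.~\ref{sec:test} and proves the claim.

\subsection{Disappearance of special points}\label{sec:disappearance}

Consider any equation of the form \eqref{eq:master} whose coefficients $c_k,U_k$
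are continuous in a coupling. Suppose that $c_1\to0$ at a critical value, with
$c_2\ne0$ there. At the critical value, define
\begin{align}
X_n:=U_1-\frac{n^2-1}2\,\frac{c_3}{c_2}~.
\end{align}
Let $n$ be even, or let $n$ be odd with $X_n\ne0$. In Appendix~\ref{sec:escape},
we prove the following.
\begin{itemize}
\item
At the critical coupling, $P_n$ has degree exactly $\lfloor n/2\rfloor$ in $\nq^2$.
\item
As $c_1\to0$, another $\lfloor n/2\rfloor$ zeros go to infinity as
\begin{align}
\nq^2\simeq4(n+1-2l)^2\,\frac{c_2}{c_1^2}~,\qquad l=1,\ldots,\lfloor n/2\rfloor~.
\label{eq:fast}
\end{align}
\item
For odd $n$, the one remaining zero goes to infinity more slowly, as
$\nq^2\simeq-X_n/c_1$.
\end{itemize}
For the tensor mode of a Lovelock theory, $c_1=0$ means $\calT''(1)=0$. Then
$U_1=4\,dr/dz\ne0$, so $X_n$ can vanish for at most one $n$.

For $p=3$ Gauss-Bonnet gravity, $c_1=N^2(1+8\lambda)$. At $\lambda=-1/8$, one has
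$s=1+\psi/4$ and $\psi=z-z^2+\cdots$. This gives
\begin{align}
c^2=\frac32N^2z^2\left(1-\frac{19}8z+\cdots\right),\qquad U_1=1~,\qquad
X_n=\frac{19n^2-3}{16}\ne0~.
\end{align}
Hence exactly $2\lfloor n/2\rfloor$ values of $\nq$ survive at every level,
counted with multiplicity. This proves for all $n$ the pattern
$0,2,2,4,4,6,6,\ldots$ listed in Ref.~\cite{NO}. The other points escape as
\begin{align}
N^2\nq^2\simeq\frac{6(n+1-2l)^2}{(1+8\lambda)^2}~,\qquad\text{and, for odd $n$,}\qquad
N^2\nq^2\simeq-\frac{19n^2-3}{16(1+8\lambda)}~.
\end{align}
The first family sums to $(n^3-n)/(1+8\lambda)^2$, which matches the double pole
in Eq.~\eqref{eq:GBsum}.

\section{Einstein-Maxwell theory}

\subsection{Pole-skipping and electromagnetic duality}\label{sec:dual}

We next consider Eq.~\eqref{eq:weyl} in the causal range $|\gamma|\le1/12$
\cite{MSS}. Here $d\ln z=-u^{-2/3}du/(1-u)$, and Eq.~\eqref{eq:S1} gives
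\begin{subequations}
\begin{align}
\text{vector: }\quad-\sum_j\nq_{n,j}^2
&=\frac{4(1-22\gamma-32\gamma^2)}{9(1-8\gamma)^2}\,(n^3-n)
-\frac{8\gamma}{1-8\gamma}\,n~,\\
\text{scalar: }\quad-\sum_j\nq_{n,j}^2
&=\frac{4(1+14\gamma-32\gamma^2)}{9(1+4\gamma)^2}\,(n^3-n)
+\frac{8\gamma(1-8\gamma)}{(1+4\gamma)^2}\,n~.
\end{align}
\end{subequations}
Ref.~\cite{NO} observed that the duality exchanges the special points of the two
modes under $\gamma\to-\gamma$, to first order in $\gamma$. The duality also
inverts $G$, so Eq.~\eqref{eq:product} gives an exact relation at the same value
of $\gamma$:
\begin{align}
\prod_j\nq_{n,j}^2\Big|_\text{scalar}
=-\left(\frac{1-8\gamma}{1+4\gamma}\right)^{2n}\prod_j\nq_{n,j}^2\Big|_\text{vector}~.
\end{align}
These formulae again agree with the $n=1,2$ determinants of Ref.~\cite{NO}.

\subsection{Complex special points}\label{sec:EMcomplex}

We show that \emph{a finite fraction of the $q_{n,j}^2$ is nonreal at large $n$,
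in the vector mode if $\gamma>0$ and in the scalar mode if $\gamma<0$.}

In both cases,
\begin{align}
y=\frac{(1-u)(1-Au)}{1+Bu}~,\qquad 0<A<1~,\quad B>0~,
\label{eq:yu}
\end{align}
with $(A,B)=(8\gamma,4\gamma)$ or $(4|\gamma|,8|\gamma|)$. One finds
\begin{align}
\frac{dy}{du}=\frac{Q(u)}{(1+Bu)^2}~,\qquad
y\rho=-\frac{u^{-2/3}(1-u)(1-Au)^2}{Q(u)}~,\qquad
Q:=ABu^2+2Au-(1+A+B)~.
\end{align}
Since $Q(-1/B)<0$ and $Q(1)<0$, the zeros of $Q$ satisfy $u_1<-1/B$ and $u_2>1$.
The critical values $y_i:=y(u_i)$ are real and distinct. The value $y_1$ is
negative, and it is a local maximum of $y(u)$.

For $\im y>0$, the branch $u(y)$ which starts at the horizon $u=1$ stays in
$\im u<0$. Equation~\eqref{eq:yu} is quadratic in $u$, so this branch tends to
$u_1$ as $y\to y_1$. For $y$ just above the real axis and slightly to the right of
$y_1$, one has $u-u_1\simeq-i\kappa\sqrt{y-y_1}$ with $\kappa>0$. There
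$u^{-2/3}\simeq e^{2\pi i/3}|u_1|^{-2/3}$, and $Q'(u_1)<0$. Therefore
\begin{align}
y\rho\simeq\frac{iC\,e^{2\pi i/3}}{\sqrt{y-y_1}}~,\qquad
\im(y\rho)\simeq-\frac{C}{2\sqrt{y-y_1}}~,\qquad C>0~.
\label{eq:edge}
\end{align}

Now evaluate Eq.~\eqref{eq:Phi} at $y=y_0+i0$, with $y_0$ slightly larger than
$y_1$. On the segment $[y_0,0]$, the only possible singularity of $\rho$ is an
integrable inverse square root at $y_2$. So the boundary value may be taken inside
the integral. As $y_0\downarrow y_1$, the region away from $v=1$ gives a bounded
contribution. By Eq.~\eqref{eq:edge}, the region near $v=1$ contributes to
$\im\Phi$ at most a negative constant times
\begin{align}
\int_{1-\epsilon}^1\frac{dv}{\sqrt{1-v}\,\sqrt{y_0-y_1+(1-v)|y_0|}}~,
\end{align}
with a small fixed $\epsilon>0$. This integral diverges as $y_0\downarrow y_1$.
Thus $\im\Phi$ takes negative values in the upper half-plane. This violates
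property (ii) of Sec.~\ref{sec:test} and proves the claim.

\section{More on the coupling expansion}\label{sec:expansion}

Let $g$ denote $\lambda$ or $\gamma$. At $g=0$, the zeros of $P_n$ are real and
simple by Sec.~\ref{sec:real}. By the implicit function theorem, each
$\nq_{n,j}^2(g)$ has a convergent Taylor series with real coefficients. Thus the
special points remain real to every order in $g$, at every level.

Let $R_n>0$ be the smallest radius of convergence among these $n$ series. For the
$p=3$ Gauss-Bonnet tensor mode and for both $p=2$ Maxwell modes,
\begin{align}
\lim_{n\to\infty}R_n=0~.
\end{align}
To see this, fix a small real $g_0\ne0$, with its sign chosen as in
Sec.~\ref{sec:EMcomplex} in the Maxwell case. If $R_n>|g_0|$, the $n$ series give
all the zeros of $P_n$ at $g_0$, by analyticity in $g$. These zeros would all be
real, which is impossible for large $n$ by Secs.~\ref{sec:GBcomplex} and
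\ref{sec:EMcomplex}. Hence $R_n\le|g_0|$ for large $n$, and $|g_0|$ can be taken
arbitrarily small.

Ref.~\cite{Wu} noticed that $O(\alpha'^3)$ corrections grow from $n=1$ to $n=3$,
and it expected the range of validity of perturbation theory to keep shrinking.
The above result establishes such a shrinking for the four-derivative models. The
frequencies are uncorrected at every level, but no nonzero coupling lies within
the radius of convergence for all the wave numbers.

Several questions remain open. At finite coupling, Eq.~\eqref{eq:law} fixes all
holomorphic moments of the limiting distribution, but these do not determine its
support in the complex plane. We have not found this support or the rate at which
$R_n$ vanishes. We have also not decided whether reality fails in the remaining
modes and dimensions. Finally, the sound mode needs a separate analysis, since it
has nonreal $q^2$ already in Einstein gravity \cite{Wu}.

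\appendix

\section{Growth of the Wronskians}\label{sec:growth}

Let $x=r$ near $r=0$, or $x=1/r$ near $r=\infty$. In either case,
Eq.~\eqref{eq:radial} takes the form
\begin{align}
(x\del_x)^2\phi+\mathcal A\,x\del_x\phi+(\mathcal B+q^2\mathcal C)\phi=0~,
\end{align}
where $\mathcal A,\mathcal B,\mathcal C$ are holomorphic in $|x|<1$ and
$\mathcal C(0)=0$. The solutions $\phi_0$ and $\phi_\infty$ belong to the larger
exponent. Their Frobenius coefficients $f_j$ are polynomials in $q^2$, and
Cauchy's estimates on $|x|=1/2$ give
\begin{align}
j^2|f_j|\le C\,(j+|q|^2)\sum_{i<j}2^{j-i}|f_i|~,
\end{align}
with $C$ independent of $j$ and $q$. The sums $\Sigma_j:=\sum_{i\le j}2^{-i}|f_i|$
therefore obey $\Sigma_j\le(1+C/j)(1+C|q|^2/j^2)\,\Sigma_{j-1}$. Using
$\prod_{j\ge1}(1+w^2/j^2)\le e^{\pi w}$ for $w\ge0$, one gets
\begin{align}
|f_j|\le2^j(ej)^C\,e^{\pi\sqrt C|q|}~.
\end{align}
So $\phi$ and $\phi'$ at $|x|=1/4$ are entire in $q^2$ and are $O(e^{C'|q|})$.

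Along a compact path which avoids the singular points, Gronwall's inequality for
$(1+|q|)|\phi|+|\phi'|$ preserves a bound of this form. Hence
$|D_\pm|\le C''e^{C''|q|}$, and $D_\pm$ have order at most $1/2$ in $q^2$.

\section{Pole-skipping conditions near a critical coupling}\label{sec:escape}

We use Eq.~\eqref{eq:paths}, in which a step of length $k$ carries the factor
$W_k=\nq^2c_k+U_k$.

\emph{Degree.}
At $c_1=0$, only steps of length at least 2 contain $\nq^2$. So the degree is at
most $\lfloor n/2\rfloor$. For even $n$, the top coefficient comes from the single
path whose steps all have length 2, and it is nonzero.

For $n=2k+1$, regard $W_1$ as a number. Two kinds of paths contribute to
$(\nq^2)^k$. The first has $k$ steps of length 2 and one of length 1. The second
has $k-1$ steps of length 2 and one of length 3. Define
\begin{align}
\pi_i:=\prod_{l=1}^i\frac1{K_{2l}}=\frac{(1/2)_{k-i}}{16^i\,i!\,(1/2)_k}~.
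\end{align}
Suppose that the odd step starts at $2i$. Since $K_{n-j}=K_j$, the denominators
give $\pi_i\pi_{k-i}$ for the first kind and $\pi_i\pi_{k-1-i}$ for the second.
The Chu-Vandermonde identity yields
\begin{align}
\sum_{i=0}^k\pi_i\pi_{k-i}=\frac1{16^k(1/2)_k^2}~,\qquad
\sum_{i=0}^{k-1}\pi_i\pi_{k-1-i}=\frac{2k(k+1)}{16^k(1/2)_k^2}~.
\end{align}
With $2k(k+1)=(n^2-1)/2$, the top term of $P_n$ is
\begin{align}
\frac{(-c_2\nq^2)^k}{16^k(1/2)_k^2}
\left[W_1-\frac{n^2-1}2\,\frac{c_3}{c_2}\right].
\label{eq:top}
\end{align}
At $c_1=0$, the bracket equals $X_n$. This proves the statement about the degree.

\emph{The slow zero.}
For odd $n$, set $\nq^2=\xi/c_1$ and let $c_1\to0$. Then $W_1\to\xi+U_1$, and
longer steps are $O(1/c_1)$. By Eq.~\eqref{eq:top}, $c_1^kP_n$ tends to a nonzero
multiple of $\xi^k(\xi+X_n)$. Hurwitz's theorem gives one zero with $\xi\to-X_n$.

\emph{The fast zeros.}
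Set $\nq^2=\xi/c_1^2$. Then $c_1W_1\to\xi$ and $c_1^2W_2\to c_2\xi$, while
$c_1^kW_k\to0$ for $k\ge3$. In the limit, $c_1^nP_n$ is proportional to a
tridiagonal determinant. Its diagonal entries are $\xi$, and the products of
opposite off-diagonal entries are $4c_2\xi\,j(n-j)$ for $j=1,\ldots,n-1$. This is
Sylvester's determinant, which equals
\begin{align}
\prod_{l=1}^n\left[\xi-2(n+1-2l)\sqrt{c_2\xi}\right]
=\xi^{\lceil n/2\rceil}\prod_{l=1}^{\lfloor n/2\rfloor}
\left[\xi-4(n+1-2l)^2c_2\right].
\end{align}
Hurwitz's theorem now gives Eq.~\eqref{eq:fast}. The finite, slow, and fast zeros
add up to $n$, so there are no others.

\end{document}
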